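\documentclass[10pt, reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{rem}[equation]{Remark}
\newtheorem{chunk}[equation]{}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\Hom}{\operatorname{Hom}}
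\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\pgl}{\operatorname{pgldim}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\fmod}{\operatorname{\mathsf{mod}}}
\newcommand{\rlim}{\varinjlim}
\newcommand{\dlim}[1]{{\varprojlim}^{#1}}

\title{The pure global dimension of a commutative Noetherian local ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the pure global dimension of every commutative Noetherian local ring, apart from one family whose residue fields are imperfect of characteristic two and have cardinality at least $\aleph_{2}$. For a ring of tame representation type the dimension is at most two. For a ring of wild type it is $t+1$, where $\aleph_{t}$ is the number of isomorphism classes of finitely generated modules, and we express this cardinal in terms of the prime spectrum and the residue fields.

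It follows that the cardinality bound of Gruson--Jensen and Kie\l pi\'{n}ski--Simson is attained by every complete local ring of Krull dimension at least two. In particular, the rings $\F_{p}[[x,y]]$ and $\Z_{p}[[x]]$ have pure global dimension two if and only if the continuum hypothesis holds.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Restricting attention to the exact sequences which remain exact under every tensor product gives a relative homological algebra on the modules over a ring $R$. Its projective objects are the summands of direct sums of finitely presented modules, and its injective objects are the algebraically compact modules. The resulting \emph{pure global dimension}, $\pgl R$, measures how many steps are needed to assemble an arbitrary module from finitely presented ones. It also enters into the failure of Brown representability for homology in derived categories, see \cite{CKN}.

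Unlike the ordinary global dimension, this invariant depends heavily on cardinality. Gruson and Jensen \cite{GJ}, and Kie\l pi\'{n}ski and Simson \cite{KS}, proved that $\pgl R\leq t+1$ whenever $|R|\leq\aleph_{t}$. The bound can be far from the truth, since Dedekind domains of any size have pure global dimension at most one. Baer and Lenzing \cite{BL} showed that it is attained by wild hereditary algebras, while Baer, Brune and Lenzing \cite{BBL} obtained the value two for tame hereditary algebras over uncountable algebraically closed fields. Results of the first kind can be transferred to other algebras, such as polynomial rings in at least two variables over a field; see \cite{Lenzing} and \cite[Chapter 11]{JL}.

This leaves the problem of finding the pure global dimension of a general commutative Noetherian ring, and in this paper we consider it for local rings. The lower bounds just mentioned come from families of modules parametrised by a field, and so they see only the size of the residue fields at which the ring is wild. The ring $\F_{p}[[x,y]]$ shows the difficulty. It has the cardinality of the continuum, but its only wild localisation has a finite residue field. The projective dimension of its field of fractions gives $\pgl\F_{p}[[x,y]]\geq 2$, see \cite{Os68}, and we know of no earlier determination of the exact value. There are also uncountable rings, such as $\F_{p}[[x,y]]/(y^{2}-x^{3})$, which are wild and yet turn out to have pure global dimension one. So representation type and cardinality do not suffice to give the answer.

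The cardinal which does give the answer is
\[
\kappa(R)=\aleph_{0}+|\Spec R|+\sup\{\,|k(\p)| : \p\in\Spec R \text{ and } R_{\p}\text{ is not a principal ideal ring}\,\}.
\]
To state the result, we divide the local rings which are not principal ideal rings into \emph{wild}, \emph{tame} and \emph{exceptional} ones. This division is due to Klingler and Levy \cite{KL1}, and is recalled in \ref{types}. Every ring of Krull dimension at least two, or of embedding dimension at least three, is wild. The tame rings are essentially the quotients of nodes. Exceptional rings occur only over imperfect residue fields of characteristic two. When $t$ is an infinite ordinal, $t+1$ is to be read as $\infty$.

\begin{thm*}[\ref{main}]
Let $(R,\m,k)$ be a commutative Noetherian local ring which is not a principal ideal ring, and write $\kappa(R)=\aleph_{t}$.
\begin{enumerate}
\item If $R$ is wild, then $\pgl R=t+1$.
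\item If $R$ is tame, then $\pgl R=1$ when $k$ is countable, and $\pgl R=2$ otherwise.
\item If $R$ is exceptional, then $\aleph_{t}=\aleph_{0}+|k|$ and $\min\{2,t+1\}\leq\pgl R\leq t+1$.
\end{enumerate}
\end{thm*}

A local principal ideal ring has pure global dimension zero if it is Artinian, and one otherwise. The theorem therefore gives the exact value for all commutative Noetherian local rings, except for the exceptional ones with $|k|\geq\aleph_{2}$. We do not determine the value for those. They belong to the case which is also left out of the classification of modules in \cite{KL2}.

The proof has three parts. In Section \ref{sec:count} we show that the argument for the cardinality bound needs only a bound on the number of isomorphism classes of finitely generated modules. We then count these, without any hypothesis of completeness or excellence.

\begin{thm*}[\ref{count}, \ref{upper}]
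A commutative Noetherian ring $R$ has at most $\kappa(R)$ isomorphism classes of finitely generated modules. If $\kappa(R)=\aleph_{t}$, then $\pgl R\leq t+1$.
\end{thm*}

The matching lower bound is proved in Section \ref{sec:lower}. Pierce \cite{Pierce} and Osofsky \cite{Os70} obtained large projective dimensions from independent families of idempotents. A local ring has no non-trivial idempotents, but we show that independent families of \emph{definable subgroups} have the same effect on pure injective dimension. Such a family need not be parametrised by a field. For example, the prime ideals of a fixed height provide one: we glue cyclic modules supported on different subvarieties along a common socle at the closed point. This gives the following.

\begin{cor*}[\ref{complete}]
If $R$ is a complete Noetherian local ring of Krull dimension at least two and $|R|=\aleph_{t}$, then $\pgl R=t+1$. In particular, $\F_{p}[[x,y]]$ and $\Z_{p}[[x]]$ have pure global dimension $t+1$, where $2^{\aleph_{0}}=\aleph_{t}$.
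\end{cor*}

Tame rings are treated in Section \ref{sec:tame}. They may have arbitrarily many modules, but almost all maps between these factor through a fixed countable collection, and we show that this forces $\pgl R\leq 2$. The three parts are combined in Section \ref{sec:main}, which also contains examples and a consequence for rings which are not local.

\section{Preliminaries}

All rings are commutative and Noetherian, and $\fmod R$ is the category of finitely generated $R$-modules. For $\mc{C}\subseteq\fmod R$, we write $\add\mc{C}$ for the class of summands of finite direct sums of modules in $\mc{C}$. If $(R,\m,k)$ is local and $c\in k$, then $\tilde{c}$ denotes a fixed lift of $c$ to $R$. We do not assume that $R$ contains a field. Countable means finite or countably infinite.

\subsection{Purity and the functor category}

\begin{chunk}\label{functorcategory}
A short exact sequence is \emph{pure} if it stays exact under $M\otimes_{R}-$ for all $M$, and a module is \emph{pure injective} if it is injective relative to the pure exact sequences. The pure global dimension $\pgl R$ is the supremum of the pure injective dimensions of all $R$-modules. It is zero if and only if $R$ is an Artinian principal ideal ring, see \cite{Griffith, Warfield}.

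Let $\mc{G}$ be the Grothendieck category of additive functors from $\fmod R$ to abelian groups. It is generated by the representable functors $(M,-)=\Hom_{R}(M,-)$. We use the following facts from \cite{GJ}, see also \cite[Chapter 12]{Prest}.
\begin{enumerate}
\item The functor $N\mapsto N\otimes_{R}-$ from $R$-modules to $\mc{G}$ is fully faithful, and the pure injective dimension of $N$ equals the injective dimension of $N\otimes_{R}-$.
\item If $M\in\fmod R$, then $M\otimes_{R}-$ is finitely presented in $\mc{G}$.
\item If $F\in\mc{G}$ is finitely presented, then $\Ext^{n}(F,N\otimes_{R}-)=0$ for all $n\geq 1$ and all $N$.
\end{enumerate}
By Baer's criterion, an object $Y\in\mc{G}$ has injective dimension at most $n$ if and only if $\Ext^{n+1}(F/B,Y)=0$ for every representable $F$ and every subfunctor $B\subseteq F$.
\end{chunk}

\begin{chunk}\label{limits}
Let $J$ be a directed set and $t$ a non-negative integer. Goblot \cite{Goblot} showed that if $|J|\leq\aleph_{t}$, then $\dlim{n}$ vanishes on all inverse systems of abelian groups over $J$ for $n\geq t+2$. In particular, $\dlim{t+1}$ preserves epimorphisms. Mitchell \cite{Mitchell} showed that if $J$ has cofinality $\aleph_{t}$, then over any field there is an inverse system $A$ of vector spaces over $J$ with $\dlim{t+1}A\neq 0$.

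If $(F_{j})_{j\in J}$ is a direct system of finitely presented functors, then by \ref{functorcategory}(3) the spectral sequence for $\Ext$ out of a direct limit \cite[Th\'{e}or\`{e}me 4.2]{Jensen} collapses, and gives
\begin{equation}\label{extlim}
\Ext^{n}(\rlim F_{j},N\otimes_{R}-)\simeq\dlim{n}\Hom(F_{j},N\otimes_{R}-).
\end{equation}
Suppose that $F$ is representable and $B\subseteq F$ is generated by at most $\aleph_{t}$ elements. Writing $B$ as the union of the subfunctors generated by finitely many of them, we obtain
\begin{equation}\label{vanishing}
\Ext^{n}(F/B,N\otimes_{R}-)=0\quad\text{for all }n\geq t+2\text{ and all }N.
\end{equation}
\end{chunk}

\begin{chunk}\label{noetherianvalues}
Let $B\subseteq(M,-)$ be a subfunctor and $C\in\fmod R$. Since $R$ is commutative, $B(C)$ is an $R$-submodule of $\Hom_{R}(M,C)$, and so it is finitely generated. Hence the subfunctor of $B$ generated by $B(C)$ is finitely generated. Note also that two subfunctors which agree on $\mc{C}$ agree on $\add\mc{C}$.
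\end{chunk}

\begin{chunk}\label{changeofrings}
Restriction of scalars preserves pure exact sequences and pure injective modules. If $R\to R'$ makes $R'$ a non-zero finite free module over the local ring $R$, then every $R$-module $N$ is a summand of $R'\otimes_{R}N$, and so $\pgl R\leq\pgl R'$. For a prime $\p$ of any ring $R$, restriction along $R\to R_{\p}$ is fully faithful, and so $\pgl R_{\p}\leq\pgl R$.
\end{chunk}

\begin{chunk}\label{definable}
A \emph{definable subgroup} is an assignment of the form
\[
N\mapsto\varphi(N)=\{f(a):f\in\Hom_{R}(M,N)\},
\]
where $M\in\fmod R$ and $a\in M$. Equivalently, $\varphi$ is given by a positive primitive formula in one variable, that is, by an existentially quantified finite system of linear equations, see \cite[Chapter 1]{Prest}. Each $\varphi(N)$ is a submodule of $N$, and $\varphi$ commutes with direct sums. Finite sums and intersections of definable subgroups are definable.
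\end{chunk}

\subsection{Tame and wild local rings}

\begin{chunk}\label{types}
Let $(R,\m,k)$ be local, with embedding dimension $e=\dim_{k}\m/\m^{2}$. It is a principal ideal ring precisely when $e\leq 1$, in which case it is Artinian or a discrete valuation ring. When $e=2$, we regard
\[
Q(R)=\ker\bigl(\operatorname{Sym}^{2}_{k}(\m/\m^{2})\to\m^{2}/\m^{3}\bigr)
\]
as a space of binary quadratic forms. We say that $R$ is
\begin{enumerate}
\item \emph{wild} if $e\geq 3$, or if $e=2$ and $Q(R)\subseteq k\ell^{2}$ for some non-zero linear form $\ell$;
\item \emph{nodal} if $e=2$ and $Q(R)$ contains a form with non-zero discriminant;
\item a \emph{Klein ring} if $e=2$, $\operatorname{char}k=2$, and $Q(R)$ is the span of all squares of linear forms;
\item \emph{exceptional} if $e=2$, $\operatorname{char}k=2$, and $Q(R)$ is spanned by an irreducible form of discriminant zero.
\end{enumerate}
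Nodal rings and Klein rings are called \emph{tame}.

Exactly one of the four cases occurs when $e\geq 2$. Indeed, suppose that $e=2$ and all forms in $Q(R)$ have discriminant zero. If $\operatorname{char}k\neq 2$, then these forms are scalar multiples of squares, and the sum of two non-proportional such forms has non-zero discriminant, so $R$ is wild. If $\operatorname{char}k=2$, then $Q(R)$ lies in the two-dimensional span of the squares, and the remaining cases list its subspaces.

In the language of \cite{KL1}, the wild rings are those which map onto an Artinian triad or a Drozd ring.
\end{chunk}

\begin{lem}\label{tamestructure}
Let $(R,\m,k)$ be a local ring.
\begin{enumerate}
\item A Klein ring is Artinian and self-injective, with socle $\m^{2}$.
\item If $R$ is tame or exceptional, then $R_{\p}$ is a field for every prime $\p\neq\m$. In particular, $\dim R\leq 1$ and $\kappa(R)=\aleph_{0}+|k|$.
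\item If $e=2$ and $Q(R)$ contains a product of two independent linear forms, then $\widehat{R}$ is a quotient of $A/(xy)$, where $A$ is a complete regular local ring with regular system of parameters $x,y$.
\end{enumerate}
\end{lem}

\begin{proof}
For a Klein ring with $\m=(x,y)$, the associated graded ring is $k[x,y]/(x^{2},y^{2})$. Thus $\m^{3}=0$, and $\m^{2}$ has length one and is the socle. This proves (1), and also (2) for Klein rings.

In the other cases, use Cohen's structure theorem to write $\widehat{R}=A/\mf{b}$, with $(A,\n)$ a complete regular local ring of dimension two and $\mf{b}\subseteq\n^{2}$. Each non-zero form in $Q(R)$ is the initial form of an element of $\mf{b}$. If $R$ is nodal or exceptional, we can choose $f\in\mf{b}$ whose initial form is quadratic and is not a scalar multiple of a square. Then $f$ is squarefree, so $A/(f)$ is reduced of dimension one. Hence the localisations of $\widehat{R}$ at non-maximal primes are fields, and the same holds for $R$ by faithful flatness.

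For (3), choose $f\in\mf{b}$ and generators $x,y$ of $\n$ with $f-xy\in\n^{j}$, where $j=3$. Write $f-xy=xu+yv$ with $u,v\in\n^{j-1}$. Then $f-(x+v)(y+u)\in\n^{2j-2}$. Repeating this and passing to the limit, we may assume that $f=xy$.
\end{proof}

\section{The number of finitely generated modules}\label{sec:count}

In this section $R$ need not be local. We begin with a variant of the argument of \cite{GJ} for the cardinality bound.

\begin{prop}\label{countbound}
Suppose that $\fmod R=\add\mc{C}$ for a set $\mc{C}$ with $|\mc{C}|\leq\aleph_{t}$. Then $\pgl R\leq t+1$.
\end{prop}

\begin{proof}
We may assume that $t$ is finite. By \ref{noetherianvalues}, every subfunctor $B$ of a representable functor is generated by the modules $B(C)$ with $C\in\mc{C}$, and hence by at most $\aleph_{t}$ elements. Now apply \eqref{vanishing} and Baer's criterion.
\end{proof}

The ring $R$ may be much larger than $\kappa(R)$, so presentation matrices are too numerous to be counted directly. However, all the large residue fields belong to principal localisations, where modules have a normal form.

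\begin{thm}\label{count}
There are at most $\kappa(R)$ isomorphism classes of finitely generated $R$-modules.
\end{thm}

\begin{proof}
Put $\kappa=\kappa(R)$. All modules in this proof are finitely generated. Call a prime $\p$ \emph{small} if $|R/\p|\leq\kappa$, and \emph{large} otherwise. A prime contained in a large prime is large. If $\p$ is large, then $R_{\p}$ is a principal ideal ring, and so $\p$ contains a unique minimal prime $\q$ and the map $R_{\p}\to R_{\q}$ is injective.

Call a module \emph{small} if it vanishes at every large prime. A prime filtration shows that a small module has at most $\kappa$ elements. It is also a module over $R/\mf{a}$, where $\mf{a}$ is a finite product of small primes. There are at most $\kappa$ such ideals $\mf{a}$, and each $R/\mf{a}$ is small. So there are at most $\kappa$ isomorphism classes of small modules.

Write $M\approx N$ if $M$ and $N$ are joined by a finite zigzag of maps with small kernels and cokernels. We first show that each $\approx$-class contains at most $\kappa$ isomorphism classes. By factoring each map through its image, we may assume that each step passes from a module $N$ to one of the following, where $L$ is small:
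\begin{itemize}
\item the kernel of a map $N\to L$, or the cokernel of a map $L\to N$;
\item an extension of $N$ by $L$, or of $L$ by $N$.
\end{itemize}
The modules $\Hom_{R}(N,L)$, $\Hom_{R}(L,N)$, $\Ext^{1}_{R}(N,L)$ and $\Ext^{1}_{R}(L,N)$ are all small. So each step has at most $\kappa$ outcomes up to isomorphism, and the claim follows.

Next we reduce to modules which are free at all large primes. Given $M$, let $P$ be the set of large primes $\p$ for which $M_{\p}$ is not free. Each $\p\in P$ is either a minimal prime of $R$ or an associated prime of $M$, so $P$ is finite. No large prime properly contains some $\p\in P$, since $R_{\p}$ would then be a field. For $\p\in P$, write $M_{\p}$ as the direct sum of a free module and $(T^{\p})_{\p}$, where $T^{\p}$ is a finite direct sum of modules $R/\p^{n}$. The only large prime in the support of $T^{\p}$ is $\p$. Clearing denominators in the projections and inclusions gives maps $g\colon M\to T$ and $h\colon T\to M$, where $T=\bigoplus_{\p\in P}T^{\p}$. The module $K=\ker g$ is free at every large prime, and the map $K\oplus T\to M$ is an isomorphism at every large prime. So $M\approx K\oplus T$, and there are at most $\kappa$ possibilities for $T$.

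It remains to count the modules $K$ which are free at all large primes. We use induction on the sum $\rho(K)$ of the ranks of $K$ at the large minimal primes. If $\rho(K)=0$, then $K$ is small. Otherwise, choose a large minimal prime $\q$ with $K_{\q}\neq 0$, and a map $g\colon K\to R$ which is surjective at $\q$. After multiplying $g$ by a suitable element outside $\q$, we may assume that it vanishes at all other minimal primes. Let $\mf{a}$ be the image of $g$, and let $\p$ be large. There are three possibilities:
\begin{itemize}
\item $\p\not\supseteq\q$, and then $\mf{a}_{\p}=0$;
\item $\p=\q$, and then $\mf{a}_{\p}=R_{\p}$;
\item $\p\supsetneq\q$, and then $\mf{a}_{\p}$ is a non-zero ideal of the discrete valuation ring $R_{\p}$.
\end{itemize}
Thus $\mf{a}$, and therefore also $K'=\ker g$, is free at all large primes. Moreover $\rho(K')<\rho(K)$, and $\Ext^{1}_{R}(\mf{a},K')$ is small. So it is enough to show that there are at most $\kappa$ possibilities for $\mf{a}$ up to isomorphism.

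In the third case above, $\mf{a}_{\p}\neq R_{\p}$ only if $\p$ is minimal over $\mf{a}+\q$. Hence the family of ideals $\mf{a}_{\p}\subseteq R_{\p}$, for $\p$ large, is determined by $\q$, finitely many further primes, and finitely many integers. There are at most $\kappa$ such families. Two ideals $\mf{a}$ and $\mf{a}'$ with the same family satisfy $\mf{a}\approx\mf{a}\cap\mf{a}'\approx\mf{a}'$, which completes the proof.
\end{proof}

\begin{cor}\label{upper}
If $\kappa(R)=\aleph_{t}$, then $\pgl R\leq t+1$.\qed
\end{cor}

\section{Independent families of definable subgroups}\label{sec:lower}

For this section, $(R,\m,k)$ is local and $t$ is a non-negative integer.

\subsection{A lower bound for pure injective dimension}

Given a set $I$, let $J(I)$ be the directed set of non-empty finite subsets of $I$. If $I$ is infinite, then both the cardinality and the cofinality of $J(I)$ are $|I|$. For definable subgroups $(\varphi_{i})_{i\in I}$ and $S\in J(I)$, put $\varphi_{S}=\bigcap_{i\in S}\varphi_{i}$. For each module $N$, the inclusions make $(\varphi_{S}(N))_{S}$ an inverse system over $J(I)$.

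\begin{lem}\label{detect}
Suppose that $|I|=\aleph_{t}$, and that $(\varphi_{S}(N))_{S}$ maps onto an inverse system $A$ with $\dlim{t+1}A\neq 0$. Then $N$ has pure injective dimension at least $t+1$.
\end{lem}

\begin{proof}
Let $\varphi_{i}$ be given by $a_{i}\in M_{i}$, as in \ref{definable}. Let $M_{S}$ be the quotient of $\bigoplus_{i\in S}M_{i}$ which identifies all the elements $a_{i}$. These modules form a direct system in $\fmod R$. Evaluation at the common image of the $a_{i}$ gives surjections $\Hom_{R}(M_{S},N)\to\varphi_{S}(N)$, which are compatible with the transition maps. As $\dlim{t+1}$ preserves epimorphisms, \eqref{extlim} gives
\[
\Ext^{t+1}\bigl(\rlim(M_{S}\otimes_{R}-),N\otimes_{R}-\bigr)\simeq\dlim{t+1}\Hom_{R}(M_{S},N)\neq 0.\qedhere
\]
\end{proof}

\begin{chunk}\label{independent}
We call a family $(\varphi_{i})_{i\in I}$ \emph{independent} if for every $T\in J(I)$ there are a module $N_{T}$ and an $R$-linear map $\lambda_{T}\colon\sum_{i\in I}\varphi_{i}(N_{T})\to k$ such that
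\[
\lambda_{T}(\varphi_{T}(N_{T}))=k\qquad\text{and}\qquad\lambda_{T}(\varphi_{j}(N_{T}))=0\ \text{ for all }j\notin T.
\]
Every subfamily of an independent family is independent.
\end{chunk}

\begin{prop}\label{independentbound}
If there is an independent family with $|I|\geq\aleph_{t}$, then $\pgl R\geq t+1$.
\end{prop}

\begin{proof}
We may assume that $|I|=\aleph_{t}$. For $T\in J(I)$, let $h_{T}$ be the inverse system with $h_{T}(S)=k$ for $S\subseteq T$ and $h_{T}(S)=0$ otherwise, and with identity transition maps between the non-zero terms. Independence says that $\lambda_{T}$ maps $(\varphi_{S}(N_{T}))_{S}$ onto $h_{T}$.

By Mitchell's theorem there is an inverse system $A$ of $k$-vector spaces with $\dlim{t+1}A\neq 0$. Since $\Hom(h_{T},A)\simeq A_{T}$, the system $A$ is a quotient of $\bigoplus_{T}h_{T}^{(E_{T})}$ for suitable sets $E_{T}$. So Lemma \ref{detect} applies to $N=\bigoplus_{T}N_{T}^{(E_{T})}$.
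\end{proof}

\subsection{Families coming from the punctured spectrum}

The next lemma is what allows us to use parameters which are invisible in the residue field.

\begin{lem}\label{ideals}
Suppose that $\mf{b}_{i}\subseteq\mf{a}_{i}\subseteq\m$, for $i\in I$, are ideals such that
\begin{enumerate}
\item $\mf{a}_{i}/\mf{b}_{i}\simeq k$, and $R/\mf{a}_{i}$ has zero socle;
\item $\mf{a}_{j}\cdot(\mf{a}_{i}:\mf{a}_{j})\subseteq\mf{b}_{i}$ whenever $i\neq j$.
\end{enumerate}
Then there is an independent family indexed by $I$.
\end{lem}

\begin{proof}
Choose $r_{i}\in\mf{a}_{i}\setminus\mf{b}_{i}$, and put $\varphi_{i}(N)=\{r_{i}n:n\in N,\ \mf{b}_{i}n=0\}$. This lies in the socle of $N$. Let $N_{T}$ be the quotient of $\bigoplus_{i\in T}R/\mf{b}_{i}$ which identifies the elements $r_{i}e_{i}$, where $e_{i}$ is the generator of the $i$-th summand. Their common image $a$ is non-zero and lies in $\varphi_{T}(N_{T})$, and $N_{T}/Ra\simeq\bigoplus_{i\in T}R/\mf{a}_{i}$.

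Let $j\notin T$, and suppose that $n=\sum_{i\in T}s_{i}e_{i}$ is killed by $\mf{b}_{j}$. Then $\m\mf{a}_{j}s_{i}\subseteq\mf{b}_{j}s_{i}\subseteq\mf{a}_{i}$ for each $i\in T$. As $R/\mf{a}_{i}$ has zero socle, $s_{i}\in(\mf{a}_{i}:\mf{a}_{j})$. By (2), $r_{j}s_{i}\in\mf{b}_{i}$, and so $r_{j}n=0$. Thus $\varphi_{j}(N_{T})=0$. For $\lambda_{T}$ we may take any linear form on the socle of $N_{T}$ which does not vanish at $a$.
\end{proof}

\begin{prop}\label{punctured}
Let $t\geq 1$. Then $\pgl R\geq t+1$ in each of the following cases:
\begin{enumerate}
\item $|\Spec R|\geq\aleph_{t}$;
\item there is a prime $\p\neq\m$ such that $R_{\p}$ is not a principal ideal ring and $|k(\p)|\geq\aleph_{t}$.
\end{enumerate}
\end{prop}

\begin{proof}
By Proposition \ref{independentbound}, it is enough to find $\aleph_{t}$ pairs of ideals as in Lemma \ref{ideals}.

In case (1), as $\dim R$ is finite, there are $\aleph_{t}$ distinct primes $\mf{a}_{i}$ of the same height. They are neither minimal nor maximal. Let $\mf{b}_{i}$ be any maximal submodule of $\mf{a}_{i}$. For $i\neq j$ we have $(\mf{a}_{i}:\mf{a}_{j})=\mf{a}_{i}$, and $\mf{a}_{j}\mf{a}_{i}\subseteq\m\mf{a}_{i}\subseteq\mf{b}_{i}$.

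In case (2), the $k(\p)$-vector space $\p R_{\p}/\p^{2}R_{\p}$ has dimension at least two, so it has at least $\aleph_{t}$ hyperplanes $H_{i}$. Regard $H_{i}$ as an ideal of $R_{\p}/\p^{2}R_{\p}$, and let $\mf{a}_{i}$ be its preimage in $R$. The ideals $\mf{a}_{i}$ are $\p$-primary and pairwise incomparable, and they contain $\p^{2}$ properly. As $\p\neq\m$, the module $R/\mf{a}_{i}$ has zero socle. Let $\mf{b}_{i}$ be a maximal submodule of $\mf{a}_{i}$ containing $\p^{2}$. For $i\neq j$ we have $(\mf{a}_{i}:\mf{a}_{j})\subseteq\p$, because $\mf{a}_{i}$ is $\p$-primary and does not contain $\mf{a}_{j}$. Hence $\mf{a}_{j}\cdot(\mf{a}_{i}:\mf{a}_{j})\subseteq\p^{2}\subseteq\mf{b}_{i}$.
\end{proof}

\subsection{Families coming from the closed point}

We now construct an independent family indexed by $k$ when $R$ is wild. The representation-theoretic wildness of these rings is due to Drozd \cite{Drozd}, Ringel \cite{Ringel}, and Klingler and Levy \cite{KL1}. We need an encoding by definable subgroups, so we give a direct construction. It uses the classical description of a pair of linear maps by four subspaces.

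\begin{chunk}\label{pencil}
Given a non-empty finite set $T\subseteq k$, let $U$ be the vector space with basis $\{u_{c}\}_{c\in T}$, and let $W$ have basis $\{w_{c}\}_{c\in T}\cup\{a\}$. Define $\xi,\eta\colon U\to W$ by $\xi(u_{c})=w_{c}$ and $\eta(u_{c})=cw_{c}+a$. For $j\in k$ we have $(\eta-j\xi)(u_{c})=(c-j)w_{c}+a$, and therefore
\begin{equation}\label{pencilformula}
ka\cap(\eta-j\xi)U=\begin{cases}ka&\text{if }j\in T,\\0&\text{if }j\notin T.\end{cases}
\end{equation}
\end{chunk}

\begin{chunk}\label{squarezero}
Let $x_{1},\dots,x_{e}$ minimally generate $\m$, and let $f_{1},\dots,f_{e}\colon V\to W$ be linear maps whose images span $W$. Then there is a module $N$ with $\m^{2}N=0$, $N/\m N=V$ and $\m N=W$, on which $x_{i}$ acts as $f_{i}$. Indeed, take a free $R/\m^{2}$-module $F$ with $F/\m F=V$, and factor out the kernel of the map $(f_{1},\dots,f_{e})\colon\m F=V^{e}\to W$.
\end{chunk}

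\begin{prop}\label{closedpoint}
If $R$ is wild, then there is an independent family indexed by $k$.
\end{prop}

\begin{proof}
Suppose first that $e\geq 3$, and let $x,y,z$ be part of a minimal generating set of $\m$. For $c\in k$, put $\varphi_{c}(N)=zN\cap(y-\tilde{c}x)N$. Given $T$, apply \ref{squarezero} with $V=U\oplus ku$, as follows. The elements $x$ and $y$ act as $\xi$ and $\eta$ on $U$, and kill $u$. The element $z$ kills $U$ and sends $u$ to $a$. The other generators act as zero. For the resulting module $N_{T}$, the subgroup $\varphi_{j}(N_{T})$ is given by \eqref{pencilformula}, so the family is independent.

Now suppose that $e=2$. Choose generators $x,y$ of $\m$ such that $Q(R)$ lies in the span of the square of the class of $x$. An independent family for a quotient of $R$ gives one for $R$, by lifting the coefficients of the formulas. So we may factor out $\m^{3}+(x^{2})$, and assume that $\m^{3}=0$, that $x^{2}=0$, and that $xy,y^{2}$ is a basis of $\m^{2}$.

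\emph{Step 1: an operator and a subspace.} Consider a triple $(V,\tau,D)$, where $V$ is a finite-dimensional vector space, $\tau$ is an endomorphism of $V$, and $D$ is a subspace of $\ker\tau^{2}$. Let $F$ be a free module with $F/\m F=V$, so that $\m^{2}F=(xy\otimes V)\oplus(y^{2}\otimes V)$. Put
\[
L_{2}=\{xy\otimes v-y^{2}\otimes\tau v:v\in V\}\subseteq\m^{2}F.
\]
For each $d$ in a basis of $D$, choose lifts $d',d''\in F$ of $d,\tau d$, and put $l_{d}=xd'-yd''$. Then $yl_{d}\in L_{2}$, and $xl_{d}=-xy\otimes\tau d\in L_{2}$ because $\tau^{2}d=0$. The elements $l_{d}$ are linearly independent modulo $\m^{2}F$. Hence the submodule $L=L_{2}+\sum_{d}Rl_{d}$ satisfies $L\cap\m^{2}F=L_{2}$.

Let $N=F/L$, so that $N/\m N=V$ and $\m^{2}N\subseteq yN$. For $\alpha,\beta\in N$ with images $\bar{\alpha},\bar{\beta}\in V$, we obtain
\[
xy\alpha=y^{2}\beta\iff\bar{\beta}=\tau\bar{\alpha},\qquad\qquad x\alpha\in yN\iff\bar{\alpha}\in D.
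\]
Linear equations in $V$ lift to congruences modulo $\m N$. Thus a positive primitive formula in the language of triples translates into one for $R$-modules, and the translation defines in $N$ the preimage of the subspace which the original formula defines in $V$. It is therefore enough to find formulas $\chi_{c}$ for triples, indexed by $c\in k$, with the following property: for every $T$ there are a triple and a linear form on $V$ which is non-zero on $\bigcap_{c\in T}\chi_{c}$ and zero on $\chi_{j}$ for all $j\notin T$.

\emph{Step 2: five subspaces.} Let $Z$ be a finite-dimensional vector space which is the sum of subspaces $Z_{1},\dots,Z_{5}$. Put $p_{i}=i+1$ and $q_{i}=13-i$, and
\[
V=\bigoplus_{i=1}^{5}Z_{i}\otimes_{k}\bigl(k[\tau]/(\tau^{p_{i}})\oplus k[\tau]/(\tau^{q_{i}})\bigr).
\]
For $z\in Z_{i}$, let $A_{i}(z)=z\otimes(\tau^{p_{i}-2},0)$ and $B_{i}(z)=z\otimes(0,\tau^{q_{i}-2})$. Then $\ker\tau^{2}$ is the direct sum of the images of the maps $A_{i}$, $\tau A_{i}$, $B_{i}$ and $\tau B_{i}$. Define a surjection $\pi\colon\ker\tau^{2}\to Z$ by sending $A_{i}(z)$ to $z$, and the other summands to zero. Let
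\[
D=\operatorname{span}\{B_{i}(z)+\tau A_{i}(z):1\leq i\leq 5,\ z\in Z_{i}\}+\Bigl\{\sum_{i}A_{i}(z_{i}):\sum_{i}z_{i}=0\Bigr\}.
\]
Since $p_{i}\leq 6\leq q_{j}-2$ for all $i$ and $j$, we have
\[
\ker\pi=D+\ker\tau+(\ker\tau^{2}\cap\tau^{6}V).
\]
We claim that $\pi$ maps
\[
\theta_{i}=\{\alpha\in\ker\tau^{2}\cap\tau^{p_{i}-2}V:\tau\alpha\in D+\tau^{q_{i}-2}V\}
\]
onto $Z_{i}$. Certainly $A_{i}(z)\in\theta_{i}$ for $z\in Z_{i}$. Conversely, let $\alpha\in\theta_{i}$, and let $A_{j}(z_{j})$ be its component in the image of $A_{j}$. As $\alpha\in\tau^{p_{i}-2}V$, we have $z_{j}=0$ for $j<i$. Write $\tau\alpha=\delta+\gamma$ with $\delta\in D$ and $\gamma\in\tau^{q_{i}-2}V$. The element $\gamma$ has no component in the blocks of length $p_{j}$, so the $\tau A_{j}$-component of $\delta$ is $\tau A_{j}(z_{j})$. By the definition of $D$, the $B_{j}$-component of $\delta$ is then $B_{j}(z_{j})$. Since $\tau\alpha$ has no $B_{j}$-component, that of $\gamma$ is $-B_{j}(z_{j})$. For $j>i$ we have $q_{j}<q_{i}$, which forces $z_{j}=0$. So $\pi(\alpha)=z_{i}$, as claimed.

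We conclude that $\ker\pi$ and $\pi^{-1}(Z_{i})=\theta_{i}+\ker\pi$ are defined in $(V,\tau,D)$ by positive primitive formulas which do not depend on the system $(Z;Z_{1},\dots,Z_{5})$.

\emph{Step 3: the formulas.} By Step 2, for $c\in k$ there is a formula $\chi_{c}$ which defines the preimage under $\pi$ of
\[
Z_{5}\cap\{w''-cw':w',w''\in Z_{2},\text{ and }u+w'\in Z_{3},\ u+w''\in Z_{4}\text{ for some }u\in Z_{1}\}.
\]
Given $T$, use the notation of \ref{pencil}. Take $Z=U\oplus W$, $Z_{1}=U$, $Z_{2}=W$ and $Z_{5}=ka$, and let $Z_{3}$ and $Z_{4}$ be the graphs of $\xi$ and $\eta$. The displayed subspace is then $ka\cap(\eta-c\xi)U$. Choose a linear form on $Z$ which does not vanish at $a$, compose it with $\pi$, and extend it to $V$. By \eqref{pencilformula}, this form has the property required in Step 1.
\end{proof}

\section{The case when $R$ is tame}\label{sec:tame}

\subsection{The lower bound}

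For the Kronecker algebra, the next result is contained in \cite{BBL}. We give a short proof which needs no coefficient field.

\begin{prop}\label{atleasttwo}
If $(R,\m,k)$ is local, is not a principal ideal ring, and $k$ is uncountable, then $\pgl R\geq 2$.
\end{prop}

\begin{proof}
Let $x,y$ be part of a minimal generating set of $\m$. Choose $I\subseteq k$ with $|I|=\aleph_{1}$, and put $\varphi_{c}(N)=(y-\tilde{c}x)N$ for $c\in I$. Let $W_{n}$ be the space of polynomials in $k[X]$ of degree at most $n$. For $n\geq 1$, let $P_{n}$ be the module given by \ref{squarezero} for the inclusion $W_{n-1}\to W_{n}$ and multiplication by $X$, with the other generators of $\m$ acting as zero. Put $N=\bigoplus_{n\geq 1}P_{n}$ and $W=\m N=\bigoplus_{n\geq 1}W_{n}$.

The subgroup $\varphi_{c}(P_{n})$ consists of the polynomials in $W_{n}$ which vanish at $c$. So evaluation gives an exact sequence of inverse systems over $J(I)$,
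\[
0\to W/\varphi_{S}(N)\to\bigoplus_{n\geq 1}k^{S}\to\bigoplus_{n\geq 1}\operatorname{coker}(W_{n}\to k^{S})\to 0.
\]
The cokernel of $W_{n}\to k^{S}$ is zero for $n\geq|S|-1$. Hence the functions $c\mapsto c^{n+1}$, for $n\geq 1$, define an element $\gamma$ of the inverse limit of the right-hand system.

The inverse limit of the middle system is $\prod_{c\in I}\bigoplus_{n\geq 1}k$. Suppose that an element $(w_{c,n})$ of it maps to $\gamma$. As $I$ is uncountable, there is an $n$ such that $w_{c,n}=0$ for infinitely many $c$. Then $X^{n+1}$ agrees with a polynomial of degree at most $n$ at $n+2$ distinct points, which is impossible. So $\gamma$ does not lift, and $\dlim{1}W/\varphi_{S}(N)\neq 0$. A constant system over a directed set has no higher limits, and therefore $\dlim{2}\varphi_{S}(N)\neq 0$. Now apply Lemma \ref{detect}.
\end{proof}

\subsection{The upper bound}

\begin{prop}\label{criterion}
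Suppose that $\fmod R=\add(\mc{C}\cup\mc{D})$, where $\mc{C}$ is a countable set and $\mc{D}$ is a set with the following property: for each $M\in\fmod R$ and all but countably many $D\in\mc{D}$, every map $M\to D$ factors through a module in $\add\mc{C}$. Then $\pgl R\leq 2$.
\end{prop}

\begin{proof}
Fix a module $N$ and put $Y=N\otimes_{R}-$. We first show that $\Ext^{2}(G,Y)=0$ whenever $G\in\mc{G}$ vanishes on $\mc{C}$.

Suppose that $G=(M,-)/K$. Then $K$ contains every map from $M$ which factors through $\add\mc{C}$, and these maps form the subfunctor generated by the $K(C)$ with $C\in\mc{C}$. This subfunctor agrees with $(M,-)$, and hence with $K$, on $\mc{C}$ and on all but countably many $D\in\mc{D}$. So $K$ is generated by its values on countably many modules. By \ref{noetherianvalues} it is countably generated, and \eqref{vanishing} gives $\Ext^{2}(G,Y)=0$.

A general $G$ is the union of a continuous well-ordered chain of subfunctors whose successive factors are quotients of representable functors. These factors vanish on $\mc{C}$ if $G$ does. The class of objects on which $\Ext^{1}(-,Y')$ vanishes is closed under such unions, for any $Y'$, by Eklof's lemma \cite[Lemma 6.2]{GT}. Taking $Y'$ to be a first cosyzygy of $Y$ proves the claim.

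Now let $B$ be a subfunctor of a representable functor $F$, and let $B_{0}\subseteq B$ be generated by the $B(C)$ with $C\in\mc{C}$. Then $B_{0}$ is countably generated, and $B/B_{0}$ vanishes on $\mc{C}$. In the exact sequence
\[
\Ext^{2}(B/B_{0},Y)\to\Ext^{3}(F/B,Y)\to\Ext^{3}(F/B_{0},Y),
\]
the first term is zero by the claim, and the last is zero by \eqref{vanishing}. Baer's criterion finishes the proof.
\end{proof}

\begin{chunk}\label{bands}
To verify this criterion, we recall the modules over a node. Let $\Lambda=A/(xy)$, with $A$ as in Lemma \ref{tamestructure}(3). This is the pullback of two discrete valuation rings over their common residue field $k$.

Let $w=((a_{1},b_{1}),\dots,(a_{r},b_{r}))$ be a finite sequence of pairs in $\{1,2,\dots,\infty\}$, and put $x^{\infty}=y^{\infty}=0$. The \emph{string module} of $w$ has generators $e_{1},\dots,e_{r}$ and relations
\[
x^{a_{i}}e_{i}=y^{b_{i}}e_{i}=0\quad(1\leq i\leq r),\qquad\qquad y^{b_{i}-1}e_{i}=x^{a_{i+1}-1}e_{i+1}\quad(1\leq i<r).
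\]
Here the $b_{i}$ and $a_{i+1}$ occurring in the second set of relations are required to be finite and at least two. There are countably many string modules.

Suppose that all $a_{i}$ and $b_{i}$ are finite and at least two. Let $\mc{M}_{w}$ be the $\Lambda[X]$-module with the same generators and relations, together with the relation $y^{b_{r}-1}e_{r}=Xx^{a_{1}-1}e_{1}$. For a monic irreducible polynomial $h\neq X$ in $k[X]$, fix a monic lift $\tilde{h}\in\Lambda[X]$. The \emph{band modules} are the finite length $\Lambda$-modules
\[
D(w,h,n)=\mc{M}_{w}/\tilde{h}^{n}\mc{M}_{w},\qquad n\geq 1.
\]
Thus $D(w,h,n)$ is obtained by closing up $n\deg h$ copies of the string module along the companion matrix of $h^{n}$.

Every finitely generated $\Lambda$-module is a finite direct sum of string and band modules. This is the classification of Nazarova and Roiter \cite{NR} and Levy \cite{Levy}, where the two kinds are called deleted cycle and block cycle modules in the latter; see also \cite{KL2}.
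\end{chunk}

The following lemma uses only the existence of the one-parameter families. Related properties of maps between the modules of such families over a tame algebra are studied in \cite{BDZZ}.

\begin{lem}\label{lifting}
Let $M\in\fmod\Lambda$, and fix $w$. For all but finitely many $h$, and all $n\geq 1$, every map $M\to D(w,h,n)$ lifts to $\mc{M}_{w}$.
\end{lem}

\begin{proof}
The $\Lambda[X]$-module $E=\mc{M}_{w}\oplus\Ext^{1}_{\Lambda}(M,\mc{M}_{w})$ is finitely generated, and is killed by a power of the maximal ideal of $\Lambda$. So its finitely many associated primes correspond to primes of $k[X]$. For all but finitely many $h$, the element $\tilde{h}$ lies in none of them, and so $\tilde{h}^{n}$ acts injectively on $E$. For such $h$, apply $\Hom_{\Lambda}(M,-)$ to the exact sequence
\[
0\to\mc{M}_{w}\xrightarrow{\ \tilde{h}^{n}\ }\mc{M}_{w}\to D(w,h,n)\to 0.\qedhere
\]
\end{proof}

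\begin{thm}\label{tamebound}
If $R$ is a tame local ring, then $\pgl R\leq 2$.
\end{thm}

\begin{proof}
Suppose first that $Q(R)$ contains a product of two independent linear forms. By Lemma \ref{tamestructure}(3), we have $\widehat{R}=\Lambda/\mf{a}$ for some ideal $\mf{a}$. Let $\mc{M}_{w,s}$ be the finite length $\Lambda$-submodule of $\mc{M}_{w}$ generated by the $X^{j}e_{i}$ with $j\leq s$. Let $\mc{C}$ consist of the following $R$-modules, taken up to isomorphism:
\begin{itemize}
\item the modules $\mc{M}_{w,s}/\mf{a}\mc{M}_{w,s}$;
\item the finitely generated modules whose completions are direct sums of string modules.
\end{itemize}
A finitely generated $R$-module is determined up to isomorphism by its completion \cite[Proposition 2.5.8]{EGA}, so $\mc{C}$ is countable. Let $\mc{D}$ be the set of band modules killed by $\mf{a}$.

Let $M\in\fmod R$, and write $\widehat{M}=M'\oplus D$, where $M'$ is a sum of string modules and $D$ is a sum of modules in $\mc{D}$. Every finite length submodule of $\widehat{M}$ lies in $M$. So $D$ is a summand of $M$, and a complement has completion isomorphic to $M'$. Hence $\fmod R=\add(\mc{C}\cup\mc{D})$.

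A map from $M$ to a module in $\mc{D}$ extends to $\widehat{M}$. By Lemma \ref{lifting}, for all but countably many triples $(w,h,n)$, every map $\widehat{M}\to D(w,h,n)$ lifts to $\mc{M}_{w}$. The lift has image in some $\mc{M}_{w,s}$. If $D(w,h,n)\in\mc{D}$, then the original map factors through $\mc{M}_{w,s}/\mf{a}\mc{M}_{w,s}$. So Proposition \ref{criterion} applies.

If $R$ is nodal but not of the kind just considered, then $Q(R)$ contains an irreducible form with non-zero discriminant. Lift the corresponding monic quadratic polynomial to $g\in R[X]$, and put $R'=R[X]/(g)$. This is a local ring with maximal ideal $\m R'$, and it is free of rank two over $R$. The form splits into independent linear factors over its residue field. By \ref{changeofrings}, we have $\pgl R\leq\pgl R'\leq 2$.

Finally, let $R$ be a Klein ring. The first case provides sets $\mc{C}$ and $\mc{D}$ for $R/\m^{2}$. By Lemma \ref{tamestructure}(1), an $R$-module which is not killed by $\m^{2}$ contains a copy of $R$, and this copy splits off. So every finitely generated $R$-module is the direct sum of a free module and an $R/\m^{2}$-module. A map from $M$ to a module in $\mc{D}$ factors through $M/\m^{2}M$. Hence Proposition \ref{criterion} applies to $\mc{C}\cup\{R\}$ and $\mc{D}$.
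\end{proof}

\section{The pure global dimension}\label{sec:main}

We can now combine the bounds.

\begin{thm}\label{main}
Let $(R,\m,k)$ be a commutative Noetherian local ring which is not a principal ideal ring, and write $\kappa(R)=\aleph_{t}$.
\begin{enumerate}
\item If $R$ is wild, then $\pgl R=t+1$.
\item If $R$ is tame, then $\pgl R=1$ when $k$ is countable, and $\pgl R=2$ otherwise.
\item If $R$ is exceptional, then $\aleph_{t}=\aleph_{0}+|k|$ and $\min\{2,t+1\}\leq\pgl R\leq t+1$.
\end{enumerate}
\end{thm}

\begin{proof}
In every case, $1\leq\pgl R\leq t+1$ by \ref{functorcategory} and Corollary \ref{upper}.

Suppose that $R$ is wild, and let $s$ be an integer with $1\leq s\leq t$. As $\aleph_{s}$ is a successor cardinal, either $|\Spec R|\geq\aleph_{s}$, or there is a prime $\p$ such that $R_{\p}$ is not a principal ideal ring and $|k(\p)|\geq\aleph_{s}$. In the first case, and in the second case when $\p\neq\m$, Proposition \ref{punctured} gives $\pgl R\geq s+1$. When $\p=\m$, the same bound follows from Propositions \ref{closedpoint} and \ref{independentbound}. This proves (1).

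If $R$ is tame or exceptional, then $\aleph_{t}=\aleph_{0}+|k|$ by Lemma \ref{tamestructure}(2). So (2) and (3) follow from Proposition \ref{atleasttwo} and Theorem \ref{tamebound}.
\end{proof}

\begin{cor}\label{modules}
If $R$ is a wild local ring with exactly $\aleph_{t}$ isomorphism classes of finitely generated modules, then $\pgl R=t+1$.
\end{cor}

\begin{proof}
Proposition \ref{countbound} gives $\pgl R\leq t+1$. Theorem \ref{count} gives $\aleph_{t}\leq\kappa(R)$, and so the reverse inequality follows from Theorem \ref{main}.
\end{proof}

\begin{cor}\label{complete}
If $R$ is a complete Noetherian local ring of Krull dimension at least two and $|R|=\aleph_{t}$, then $\pgl R=t+1$.
\end{cor}

\begin{proof}
The ring is wild by Lemma \ref{tamestructure}(2), and $\kappa(R)\leq|R|\leq|k|^{\aleph_{0}}$. Choose a prime $\p$ with $\dim R/\p=2$. By Cohen's structure theorem, $R/\p$ is finite over a subring $V[[y]]$, where $V$ is a complete discrete valuation ring with residue field $k$. As $v$ runs through the maximal ideal of $V$, the ideals $(y-v)$ are $|k|^{\aleph_{0}}$ distinct primes of $V[[y]]$. Each of them lies under a prime of $R/\p$. Hence $\kappa(R)=|R|$, and Theorem \ref{main} applies.
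\end{proof}

For a ring which is not local, Corollary \ref{upper} bounds $\pgl R$ from above, and the localisations bound it from below. The two bounds often agree.

\begin{cor}
Let $R$ be a commutative Noetherian ring with $\kappa(R)=\aleph_{t}$. If $R_{\p}$ is wild and $\kappa(R_{\p})=\kappa(R)$ for some prime $\p$, then $\pgl R=t+1$. This holds for every finitely generated algebra over a field of cardinality $\aleph_{t}$ which has a wild localisation.
\end{cor}

\begin{proof}
The first statement follows from \ref{changeofrings}, Corollary \ref{upper} and Theorem \ref{main}. For the second, we have $\aleph_{t}\leq|k(\p)|\leq\kappa(R_{\p})\leq\kappa(R)\leq|R|=\aleph_{t}$.
\end{proof}

\begin{ex}
Write $2^{\aleph_{0}}=\aleph_{t}$. The following examples show that each term in the definition of $\kappa(R)$ is needed, and that $|R|$ cannot be used in its place.
\begin{enumerate}
\item The rings $\F_{p}[[x,y]]$ and $\Z_{p}[[x]]$ have pure global dimension $t+1$. Here the cardinal is detected only by the number of primes.
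\item The ring $\F_{p}[[x,y,z]]/(y,z)^{2}$ has two prime ideals and a finite residue field, and its pure global dimension is $t+1$. Here the cardinal is detected only by the residue field at the minimal prime.
\item The node $\mathbb{C}[[x,y]]/(xy)$ has pure global dimension two. The cusp $\mathbb{C}[[x,y]]/(y^{2}-x^{3})$ has pure global dimension $t+1$, detected only by the residue field at the closed point.
\item A reduced one-dimensional local ring with countable residue field has pure global dimension one. This includes $\F_{p}[[x,y]]/(y^{2}-x^{3})$, and the group ring over $\Z_{p}$ of any finite abelian $p$-group.
\item There are uncountable two-dimensional regular local rings with countable spectrum, see \cite{LM}. Their residue fields are countable, since the ideals $(y-\tilde{c}x)$ are distinct primes for a regular system of parameters $x,y$. So these rings have pure global dimension one, and completeness cannot be dropped from Corollary \ref{complete}.
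\end{enumerate}
\end{ex}

\begin{rem}
For an exceptional ring, Theorem \ref{main} gives the exact value when $|k|\leq\aleph_{1}$. For larger $k$, the base change in the proof of Theorem \ref{tamebound} is not available: adjoining a root of the inseparable form turns it into a square, and the resulting ring is wild. We have not determined the pure global dimension in that case.
\end{rem}

\end{document}
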